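# The Bergman constant of the unitary group is four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbb U$ be the unitary group of a separable infinite-dimensional complex Hilbert space. We prove that if $\mathbb U$ is an increasing union of subsets $W_n$, then for some $n$ every unitary is a single commutator of two elements of $W_n$. It follows that $\mathbb U=W_n^4$ for some $n$, and we show that $4$ cannot be replaced by $3$. We also prove that every sequence of unitaries in a properly infinite von Neumann algebra is obtained by evaluating one fixed sequence of words, of logarithmic length, at two unitaries.

## 1. Known results and new results

A *chain* in a group $G$ is a sequence of subsets $W_1\subseteq W_2\subseteq\cdots$ with union $G$. The group has the *Bergman property* if every chain satisfies $W_n^k=G$ for some $n$ and $k$. Define the *Bergman constant* $k(G)$ as the least $k$ that works for all chains, or $\infty$ if there is none. Taking preimages of chains shows that $k(G/N)\le k(G)$.

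Throughout, $H$ is a separable infinite-dimensional complex Hilbert space, $\mathbb U=U(H)$, and $[x,y]=xyx^{-1}y^{-1}$.

**Previous results.**

* Bergman [1] proved the Bergman property for infinite symmetric groups.
* Ricard and Rosendal [9] proved it for $\mathbb U$. They remarked that the exponent does not depend on the chain, but that they had not been able to calculate it.
* The strongest extension I know is due to Dowerk [5]. He gave a shorter proof and established the Bergman property for the unitary groups of all properly infinite von Neumann algebras and all $\mathrm{II}_1$ factors.

These proofs give upper bounds for $k(\mathbb U)$ by counting the factors in successive decompositions. They do not determine it. Our main theorem does.

**Theorem A.** *We have $k(\mathbb U)=4$. More precisely:*

1. *For every chain $(W_n)$ in $\mathbb U$ there is $n$ such that*
$$\mathbb U=\{[x,y]:x,y\in W_n\}.$$
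*Consequently $\mathbb U=W_n^4$ for all large $n$.*
2. *There is a chain of symmetric subsets of $\mathbb U$ such that $W_n^3\ne\mathbb U$ for every $n$.*

Part 1 also strengthens the theorem of Brown and Pearcy [2] that every unitary is a commutator. Neither that theorem nor [9] is used in the proof. Part 2 is proved in ZFC.

Our second theorem strengthens the properly infinite case of Dowerk's theorem in its full generality.

**Theorem B.**

1. *There are words $w_1,w_2,\dots$ in two letters, of length $O(\log(n+1))$, with the following property. For every properly infinite von Neumann algebra $M$ and every sequence $(g_n)$ in $U(M)$, there are $a,b\in U(M)$ with $g_n=w_n(a,b)$ for all $n$.*
2. *For every properly infinite $M$, we have $k(U(M))\le16$.*
3. *If $M$ has separable predual and is not properly infinite, then $k(U(M))=\infty$.*

Part 1 is a unitary analogue of Galvin's theorem for symmetric groups [6], and it gives strong distortion in the sense of [3]. Both of its parameters are optimal. One letter cannot suffice, as $U(M)$ is nonabelian. The words must be distinct, so counting gives $\max_{i\le n}|w_i|\ge\log_3(n/2)$. I do not claim that $16$ is optimal.

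To my knowledge, Theorem A and Theorem B(1),(2) are new. The comparison with the literature is from memory. Theorem B(3) is an easy complement, modelled on Miller's result for full groups [7].

We use standard comparison theory of projections, as in Chapter 6 of Kadison and Ringrose, *Fundamentals of the Theory of Operator Algebras II*.

## 2. Recognizing the regular representation

Let $F$ be the free group on $s_1,s_2,\dots$, with left regular representation $\lambda$. Call a sequence $(c_j)_{j\ge1}$ in $\mathbb U$ *regular* if the representation $s_j\mapsto c_j$ is unitarily equivalent to $\lambda\otimes1$ on $\ell^2(F)\otimes H=\ell^2(F;H)$. Any two regular sequences are simultaneously conjugate in $\mathbb U$.

The next criterion combines the ping-pong idea with Putnam's positive commutator method for a single unitary [8].

**Lemma 1.** *Let $c_j\in\mathbb U$ for $j\ge1$. Suppose there are positive operators $D,A_j,B_j$ such that*

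* (a) $c_jA_jc_j^*+B_j=1$ *for every $j$;*
* (b) $D+\sum_{j=1}^m(A_j+B_j)\le1$ *for every $m$;*
* (c) *$D$ is injective and $\operatorname{Tr}D=\infty$.*

*Then $(c_j)$ is regular.*

*Proof.* Let $\pi(s_j)=c_j$. For $\xi\in H$ and $w\in F$, put $\xi_w=\pi(w)^{-1}\xi$. Consider the Cayley tree of $F$, with edges $\{w,ws_j\}$. Since $\xi_{ws_j}=c_j^*\xi_w$, condition (a) gives, for every edge,
$$\langle B_j\xi_w,\xi_w\rangle+\langle A_j\xi_{ws_j},\xi_{ws_j}\rangle=\|\xi\|^2.\tag{1}$$

Let $X$ be the vertex set of a finite subtree. Evaluate (b) at $\xi_w$, with $m$ large, and sum over $w\in X$. Each of the $|X|-1$ edges contributes its own pair of terms (1), and all other terms are nonnegative. Hence
$$\sum_{w\in X}\langle D\xi_w,\xi_w\rangle+(|X|-1)\|\xi\|^2\le|X|\,\|\xi\|^2.$$
Every finite subset of $F$ lies in a finite subtree. Therefore
$$J:H\to\ell^2(F;H),\qquad (J\xi)(w)=D^{1/2}\xi_w,$$
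is a contraction. It is injective by (c), and it intertwines $\pi$ with $\lambda\otimes1$.

Let $Q$ be the projection onto the closure of the range of $J$. By polar decomposition, $\pi$ is equivalent to the restriction of $\lambda\otimes1$ to the range of $Q$.

The projection $Q$ belongs to the commutant $\mathcal N=\lambda(F)'\,\bar\otimes\,B(H)$. All nontrivial conjugacy classes of $F$ are infinite, so $\mathcal N$ is a $\mathrm{II}_\infty$ factor. Its trace is $\tau(T)=\operatorname{Tr}(V^*TV)$, where $V\xi=\delta_1\otimes\xi$. Since $Q\ge JJ^*$ and $V^*J=D^{1/2}$,
$$\tau(Q)\ge\operatorname{Tr}D=\infty.$$
Thus $Q$ is infinite. In a factor on a separable Hilbert space, every infinite projection is equivalent to $1$. A partial isometry in $\mathcal N$ implementing $Q\sim1$ shows that $\pi\cong\lambda\otimes1$. ∎

## 3. The upper bound

We first find vectors that are almost orthogonal to given ones, uniformly over an infinite set of unitaries.

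**Lemma 2.** *Every sequence $(g_n)$ in $\mathbb U$ has a subsequence $(g_{n_m})$ such that $K=\{1\}\cup\{g_{n_m}:m\ge1\}$ has the following property.*

$(*)$ *For every finite-dimensional subspace $E\subseteq H$ and every $\varepsilon>0$, there is a unit vector $v\perp E$ with*
$$|\langle hv,h'f\rangle|\le\varepsilon\|f\|\qquad(h,h'\in K,\ f\in E).$$

*Proof.* Passing to a subsequence, assume that $g_n$ converges to a contraction $T$ in the weak operator topology. Fix an orthonormal basis $(e_l)_{l\ge1}$ and put $h_0=1$.

At step $m\ge1$, let $L_m=\{T,h_0,\dots,h_{m-1}\}$. Choose a unit vector $v_m$ satisfying the finitely many linear conditions
$$\langle av_m,be_l\rangle=0\qquad(a,b\in L_m,\ l\le m).\tag{2}$$
Then choose $h_m=g_{n_m}$, with $n_m$ larger than the preceding indices, such that
$$|\langle(h_m-T)v_i,be_l\rangle|\le2^{-m},\qquad|\langle bv_i,(h_m-T)e_l\rangle|\le2^{-m}\tag{3}$$
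for all $b\in L_m$ and $i,l\le m$.

We claim that
$$|\langle h_pv_m,h_qe_l\rangle|\le2^{1-m}\qquad(p,q\ge0,\ l\le m).$$
If $p=q$, the inner product is $\langle v_m,e_l\rangle=0$. Suppose $p\neq q$. If the larger of $p,q$ is at least $m$, replace the corresponding operator by $T$. If the smaller is also at least $m$, then replace that operator by $T$ as well. By (3), each replacement changes the inner product by at most $2^{-m}$. The resulting inner product vanishes by (2). This proves the claim.

By linearity and density,
$$\sup_{h,h'\in K}|\langle hv_m,h'f\rangle|\longrightarrow0\qquad(f\in H).$$
The convergence is uniform on the unit ball of $E$. In particular $\|P_Ev_m\|\to0$, where $P_E$ is the projection onto $E$. For large $m$, the normalization of $v_m-P_Ev_m$ is the required vector. ∎

**Proposition 3.** *Suppose $1\in K\subseteq\mathbb U$ and $K$ satisfies $(*)$. Then there are $d_1,d_2,\ldots\in\mathbb U$ with the following property. For every sequence $(h_j)$ in $K$, there is $x\in\mathbb U$ such that*
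$$h_j=[x,d_j]\qquad\text{for all }j.$$

The order of the quantifiers is essential: the $d_j$ are chosen before the $h_j$, and $x$ does not depend on $j$.

*Proof.* Write $P_v$ for the projection onto a unit vector $v$, and fix an orthonormal basis $(e_l)$. Partition the positive integers into sets $I_0,I_1,I_2,\dots$, each containing infinitely many odd and infinitely many even numbers. Put
$$t_m=\begin{cases}2\cdot4^{-m}&m\text{ odd},\\1-2\cdot4^{-m}&m\text{ even}.\end{cases}$$
We construct unit vectors $\xi_m,\eta_m$ with two properties.

(i) For each $j\ge0$, both $(\xi_m)_{m\in I_j}$ and $(\eta_m)_{m\in I_j}$ are orthonormal bases of $H$.

(ii) For all $m\ge0$ and all $u_1,\dots,u_m\in K$,
$$\sum_{i=1}^m\bigl(t_iP_{\xi_i}+(1-t_i)P_{u_i\eta_i}\bigr)\le1-4^{-m}.$$

*The construction.* For $m=0$, (ii) is trivial. Let $m\in I_j$ and put $\delta=4^{-m}$.

If $m$ is odd, take the first $e_l$ outside the span of $\{\xi_i:i\in I_j,\ i<m\}$, and let $\xi_m$ be its normalized component orthogonal to that span. If $m$ is even, define $\eta_m$ in the same way from $\{\eta_i:i\in I_j,\ i<m\}$.

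Let $E$ be the span of all $2m-1$ vectors chosen so far. Take $v$ from $(*)$ with $\varepsilon=\delta/(4m)$. Set $\eta_m=v$ if $m$ is odd, and $\xi_m=v$ if $m$ is even.

The families in (i) are orthonormal by construction, and the span of each eventually contains every $e_l$. So (i) holds.

*Verification of (ii).* Fix $u_1,\dots,u_m\in K$. The sum in (ii) has the form
$$S+(1-2\delta)P,\qquad P=P_{hv},$$
where $h=u_m$ if $m$ is odd and $h=1$ if $m$ is even. Here $S$ is the preceding sum plus $2\delta$ times a projection. By induction,
$$0\le S\le(1-4\delta)+2\delta=1-2\delta.$$
Also, $S$ is a combination, with coefficients in $[0,1]$, of $2m-1$ projections $P_{h'f}$, where $h'\in K$ and $f\in E$ is a unit vector. The choice of $v$ therefore gives $\|SP\|=\|Shv\|\le\delta/2$. Hence
$$\|S-(1-P)S(1-P)\|=\|PS+(1-P)SP\|\le\delta.$$
It follows that
$$S+(1-2\delta)P\le(1-2\delta)(1-P)+\delta+(1-2\delta)P=1-\delta,$$
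which is (ii).

*Conclusion.* For $j\ge1$, define $d_j\in\mathbb U$ by $d_j\xi_m=\eta_m$ for $m\in I_j$. Given any sequence $(h_j)$ in $K$, put $c_j=h_jd_j$ and
$$D=\sum_{m\in I_0}t_mP_{\xi_m},\qquad A_j=\sum_{m\in I_j}t_mP_{\xi_m},\qquad B_j=\sum_{m\in I_j}(1-t_m)P_{h_j\eta_m}.$$
We check the hypotheses of Lemma 1.

* By (i), $c_jA_jc_j^*+B_j=\sum_{m\in I_j}P_{h_j\eta_m}=1$.
* Apply (ii) with $u_m=h_j$ for $m\in I_j$, $j\geq1$, and with $u_m=1$ for $m\in I_0$. Dropping positive terms and taking strong limits gives (b).
* The operator $D$ is diagonal in an orthonormal basis. Its eigenvalues are positive, and infinitely many exceed $1/2$. This gives (c).

Thus $(h_jd_j)$ is regular for every sequence $(h_j)$ in $K$. In particular $(d_j)$ is regular, since $1\in K$. So there is $x\in\mathbb U$ with $h_jd_j=xd_jx^{-1}$ for all $j$. ∎

**Proof of Theorem A(1).** Suppose that for every $n$ there is $g_n\in\mathbb U$ that is not a commutator of two elements of $W_n$. Apply Lemma 2 to $(g_n)$ to obtain $K$, and Proposition 3 to obtain $(d_j)$.

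For each $j$, choose an index $m_j\ge j$ of the selected subsequence so large that $d_j\in W_{m_j}$. Proposition 3 provides a single $x$ with
$$g_{m_j}=[x,d_j]\qquad\text{for all }j.$$
For large $j$ we also have $x\in W_{m_j}$. This contradicts the choice of $g_{m_j}$.

Applying the result to the chain $(W_n\cap W_n^{-1})$ gives $W_n^4=\mathbb U$ for all large $n$. ∎

## 4. The lower bound

We prove a general obstruction to the exponent $3$. The method, induction along chains of smaller closed substructures, is familiar from infinite colouring arguments of Erdős, Hajnal and Komjáth.

**Proposition 4.** *Let $\Gamma$ be a nontrivial group, $(\gamma_n)$ a sequence in $\Gamma$, and $r$ a positive integer. Suppose that for every set $I$ of $r$ indices, the centralizer of $\{\gamma_i^{-1}\gamma_j:i,j\in I\}$ is trivial. Then there is $f:\Gamma\to\mathbb N$ such that*
$$abc=\gamma_n\quad\Longrightarrow\quad\max\{f(a),f(b),f(c)\}>n.\tag{4}$$

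*Proof.* Call a function on a subgroup *good* if it satisfies (4) on that subgroup. Call a subgroup $L$ *closed* if it contains every $\gamma_n$ and, for every $z\in\Gamma$ and every set $I$ of $r$ indices,
$$\bigl(z^{-1}\gamma_i^{-1}\gamma_jz\in L\text{ for all }i,j\in I\bigr)\quad\Longrightarrow\quad z\in L.$$

Intersections and increasing unions of closed subgroups are closed. For fixed $I$, the hypothesis says that $z$ is determined by the finite tuple $(z^{-1}\gamma_i^{-1}\gamma_jz)_{i,j\in I}$. Closing a set $X$ thus means closing it under countably many partial operations of finite arity. So the least closed subgroup containing $X$ has cardinality at most $|X|+\aleph_0$.

**Extension claim.** *Let $L\subseteq L'$ be closed subgroups with good functions $f$ and $f'$, respectively. Then $f$ extends to a good function on $L'$.*

Let $\Omega=\{zL:z\in L'\setminus L\}$. The countable group $\Lambda=\langle\gamma_n:n\ge1\rangle\subseteq L$ acts on $\Omega$ by left multiplication.

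Given $\omega,\omega'\in\Omega$, fewer than $r$ indices satisfy $\gamma_n\omega=\omega'$. Indeed, write $\omega=zL$. Any two such indices $i,j$ satisfy $z^{-1}\gamma_i^{-1}\gamma_jz\in L$, so $r$ of them would force $z\in L$.

Enumerate each $\Lambda$-orbit as a finite or infinite sequence $\omega_1,\omega_2,\dots$. Choose $\varphi(\omega_m)\in\mathbb N$ larger than the finitely many $n$ for which $\gamma_n\omega_i=\omega_j$ with some $i,j\le m$. Then
$$\gamma_n\omega=\omega'\quad\Longrightarrow\quad\max\{\varphi(\omega),\varphi(\omega')\}>n.\tag{5}$$

Choose a representative of each right coset of $L$, and let $t(z)$ be the representative of $Lz$. Both $zt(z)^{-1}$ and $t(z^{-1})z$ belong to $L$. Put $\tilde f=f$ on $L$. For $z\in L'\setminus L$, put
$$\tilde f(z)=\max\bigl\{f'(z),\ f(zt(z)^{-1}),\ f(t(z^{-1})z),\ \varphi(zL),\ \varphi(z^{-1}L)\bigr\}.$$

Suppose $abc=\gamma_n$ with $a,b,c\in L'$. If all three factors lie in $L$, then (4) holds for $\tilde f$ because $f$ is good. If none does, it holds because $f'$ is good. It is impossible for exactly two to lie in $L$, since $\gamma_n\in L$. Three cases remain.

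* **Only $a$ lies in $L$.** Then $bc\in L$, so $t(b)=t(c^{-1})=:t$. The factorization $\gamma_n=a(bt^{-1})(tc)$ takes place in $L$, and $f(bt^{-1})\le\tilde f(b)$ and $f(tc)\le\tilde f(c)$. Goodness of $f$ gives (4).
* **Only $c$ lies in $L$.** Argue in the same way with $t=t(a)=t(b^{-1})$ and $\gamma_n=(at^{-1})(tb)c$.
* **Only $b$ lies in $L$.** Then $\gamma_nc^{-1}L=aL$, and (5) gives $\max\{\tilde f(a),\tilde f(c)\}>n$.

This proves the claim.

We now show, by induction on cardinality, that every closed subgroup $L$ has a good function.

Suppose $L=\{z_1,z_2,\dots\}$ is countable. No value occurs $r$ times in $(\gamma_n)$, since otherwise the hypothesis would make $\Gamma$ trivial. We may therefore choose $f(z_m)$ larger than every $n$ with $\gamma_n\in\{z_1,\dots,z_m\}^3$. This function is good.

Suppose $L=\{z_\alpha:\alpha<\kappa\}$, where $\kappa=|L|$ is uncountable. Let $L_\alpha$ be the least closed subgroup containing $\{z_\beta:\beta<\alpha\}$. The family $(L_\alpha)_{\alpha<\kappa}$ is increasing, is continuous at limit ordinals, and has union $L$. Each $L_\alpha$ has cardinality less than $\kappa$, so it has a good function. Start with a good function on $L_0$, extend it at successor stages by the claim, and take unions at limit stages. The result is a good function on $L$.

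Since $\Gamma$ itself is closed, the proposition follows. ∎

**Lemma 5.** *The group $\Gamma=\mathbb U/\mathbb T$, where $\mathbb T$ is the group of scalar unitaries, satisfies the hypothesis of Proposition 4 with $r=8$.*

*Proof.* There are three projections $p_0,p_1,p_2$ whose common commutant consists of the scalars, a fact due to Davis [4]. For example, write $H=\ell^2\oplus\ell^2$ and project onto $\ell^2\oplus0$, the diagonal, and the graph of the unilateral shift $S$. An operator commuting with the first two projections has the form $y\oplus y$. If it also commutes with the third, then $y$ and $y^*$ commute with $S$. As $S$ is irreducible, $y$ is scalar.

Consider the operator polynomial
$$g(\zeta)=(1-p_0+\zeta p_0)(1-p_1+\zeta^2p_1)(1-p_2+\zeta^4p_2).$$
It has degree at most $7$, is unitary for $|\zeta|=1$, and satisfies $g(1)=1$. Its coefficients are the eight products $q_0q_1q_2$ with $q_i\in\{p_i,1-p_i\}$. Each $p_i$ is a sum of four of these coefficients.

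Choose distinct $\zeta_n$ on the unit circle such that $g_n=g(\zeta_n)$ satisfies $\|g_n-1\|<1/2$. Let $\gamma_n$ be the image of $g_n$ in $\Gamma$.

Let $I$ be a set of eight indices. Suppose the image of $z\in\mathbb U$ commutes with $\gamma_i^{-1}\gamma_j$ for all $i,j\in I$. For $u=g_i^{-1}g_j$, this means $zuz^{-1}=\alpha u$ for some $\alpha\in\mathbb T$. So the spectrum of $u$ is invariant under multiplication by $\alpha$. Since $\|u-1\|<1$, this spectrum is a compact subset of the open right half-plane. This forces $\alpha=1$: otherwise, for a spectral value $\mu$, the averages of $\mu,\alpha\mu,\alpha^2\mu,\dots$ would tend to $0$.

Thus $z$ commutes with every $g_i^{-1}g_j$, $i,j\in I$. Fix $i\in I$ and set $z'=g_izg_i^{-1}$. Then $z'g_j=g_jz$ for all $j\in I$. The polynomial $z'g(\zeta)-g(\zeta)z$ has eight roots, so it vanishes identically. Evaluating at $1$ gives $z'=z$. Hence $z$ commutes with all coefficients of $g$, and therefore with $p_0,p_1,p_2$. So $z$ is scalar. ∎

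**Proof of Theorem A(2).** Take $g_n$ from Lemma 5 and $f$ from Proposition 4. Writing $\bar u$ for the image of $u$ in $\mathbb U/\mathbb T$, put
$$W_n=\{u\in\mathbb U:f(\bar u)\le n\text{ and }f(\bar u^{-1})\le n\}.$$
This is a chain of symmetric sets, and (4) gives $g_n\notin W_n^3$ for every $n$. ∎

## 5. Properly infinite von Neumann algebras

Let $M$ be properly infinite. Call a projection *large* if it is equivalent to $1$. We use the comparison theorem and three standard facts.

* If $e$ is large and $e\precsim f$, then $f$ is large.
* A large projection is a sum of any prescribed finite or countably infinite number of orthogonal large projections.
* If $e\perp f$, the sum $e+f$ is large, and $f\precsim e$, then $e$ is large. Indeed, $e$ must be properly infinite, so $e+f\precsim e$.

Write $U(e)=\{u\in U(M):u(1-e)=1-e\}$, which we identify with $U(eMe)$. The next lemma is an analogue of the factorizations used for symmetric groups in [1, 6].

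**Lemma 6.** *If $p,q,r$ are orthogonal large projections, then*
$$U(p+q+r)=U(p+q)\,U(q+r)\,U(p+q)\,U(q+r)\,U(p+q).$$

*Proof.* Passing to a corner, assume $p+q+r=1$. Let $u\in U(M)$, and let $e$ be the spectral projection of $pu^*pup$, taken in $pMp$, for the interval $[0,1/2]$. Then $(q+r)u$ is bounded below on the range of $e$, and $pu$ is bounded below on the range of $p-e$.

By the comparison theorem, we may treat two central summands separately and assume that $e$ or $p-e$ is large. In the first case put $f=e$ and $\sigma=1$. In the second put $f=p-e$, and let $\sigma\in U(p+q)$ exchange $p$ and $q$. In both cases $f\le p$ is large, and $T=(q+r)\sigma uf$ is bounded below on the range of $f$.

Split $f=f_1+f_2$ and $q=q_1+q_2$ into large projections. The operator $Tf_1$ has closed range, and its range projection $l\le q+r$ is equivalent to $f_1$. The operator $(q+r-l)T$ is injective on the range of $f_2$. So both $l$ and $q+r-l$ are large.

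We can therefore choose $\beta\in U(q+r)$ with $\beta l\beta^*=q_1$. Choose also $\alpha\in U(p+q)$ with $\alpha p\alpha^*=f_1$. The range of $\sigma uf_1$ lies in that of $p+l$, so $w=\beta\sigma u\alpha$ satisfies $wpw^*\le p+q_1$.

The projection $p+q-wpw^*$ dominates $q_2$, so it is large. Hence there is $\gamma\in U(p+q)$ with $\gamma p=wp$. Then $\gamma^{-1}w\in U(q+r)$, and
$$u=\sigma^{-1}\cdot\beta^{-1}\cdot\gamma\cdot(\gamma^{-1}w)\cdot\alpha^{-1}.\qquad∎$$

The next lemma is the classical shift trick for commutators, with the line replaced by a tree.

**Lemma 7.** *Let $\Delta$ be a countable group in which $v_1,v_2,\dots$ freely generate a free subgroup. Suppose $e$ and $1-e$ are large. There is a homomorphism $\rho:\Delta\to U(M)$ such that every sequence $(g_n)$ in $U(e)$ has the form $g_n=[x,\rho(v_n)]$ for a single $x\in U(M)$.*

*Proof.* Identify $M$ with $eMe\,\bar\otimes\,B(\ell^2\Delta)$, so that $e$ is the diagonal matrix unit at the identity of $\Delta$. Let $\rho$ be the left regular representation on the second factor.

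Each $g_n$ is diagonal, with entries $g_n(t)\in U(eMe)$. For a diagonal unitary $x$, the required equations are
$$x(t)=g_n(t)\,x(v_n^{-1}t)\qquad(t\in\Delta,\ n\ge1).$$
There is one equation for each edge $\{v_n^{-1}t,t\}$ of a graph on $\Delta$. By freeness, this graph is a forest. Set $x(t)=1$ at one vertex of each component and solve outward along the edges. ∎

**Proof of Theorem B(1).**

*Step 1: four generators of coprime orders.* In a free group with basis $\alpha,\beta,\gamma$, the elements $w\gamma w^{-1}$, for $w\in\langle\alpha,\beta\rangle$, form a free family. When they are listed by length, the $n$th has length $O(\log(n+1))$.

The free products of cyclic groups $C_2*C_3$ and $C_5*C_7$ both contain free groups of rank three. They therefore contain free families $(v_n)$ and $(v_n')$, respectively, represented by words of length $O(\log(n+1))$ in their standard generators. Let $\Delta$ be the amalgamated product of these two groups that identifies $v_n$ with $v_n'$ for all $n$. Both groups embed in $\Delta$.

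Suppose $e$ and $1-e$ are large. By Lemma 7, any sequence $(h_n)$ in $U(e)$ can be written as
$$h_n=\bigl(x\rho(v_n)x^{-1}\bigr)\rho(v_n')^{-1}=v_n(y_1,y_2)\,v_n'(y_3,y_4)^{-1}.\tag{6}$$
Here $y_1,y_2$ are the images of the first two standard generators under $x\rho(\cdot)x^{-1}$, and $y_3,y_4$ are the images of the last two under $\rho$. In particular,
$$y_1^2=y_2^3=y_3^5=y_4^7=1.$$

*Step 2: two generators.* Write $1=e_1+\dots+e_{12}$ with each $e_i$ large. Choose $a\in U(M)$ with $ae_ia^{-1}=e_{i+1}$, indices taken modulo $12$.

Apply Lemma 6 successively to $(e_1+\dots+e_{m-2},\,e_{m-1},\,e_m)$ for $m=3,\dots,12$. This writes $U(M)$ as a product of subgroups $U(e_i+e_{i+1})$, in a fixed finite pattern. So there are integers $R,i_1,\dots,i_R$, independent of $M$, such that any sequence $(g_n)$ in $U(M)$ can be written as
$$g_n=\prod_{s=1}^R a^{i_s}\,h_{R(n-1)+s}\,a^{-i_s},\qquad h_m\in U(e_1+e_2).\tag{7}$$

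Apply Step 1 to $(h_m)$ inside the corner defined by $e_1+e_2+e_3$. We obtain (6) with $y_i\in U(e_1+e_2+e_3)$. Put
$$b=y_1\,(a^3y_2a^{-3})\,(a^6y_3a^{-6})\,(a^9y_4a^{-9}).$$
The four factors have orthogonal supports, so they commute. Their orders divide $2,3,5,7$, respectively. By the Chinese remainder theorem, each is a fixed power of $b$.

Thus each $y_i$ is a fixed word in $a,b$. Substituting into (6) and (7) gives words $w_n$ of length $O(\log(n+1))$ that depend on neither $M$ nor $(g_n)$. ∎

**Proof of Theorem B(2).** Fix large projections $p,q,r$ with sum $1$. Let $(\mu_n)$ and $(\nu_n)$ be the sequences $(\rho(v_n))$ supplied by Lemma 7 for $e=p+q$ and $e=q+r$, respectively.

Given any sequence $(g_n)$, factor its terms by Lemma 6. Apply Lemma 7 to the first, third and fifth factors, and to the inverses of the second and fourth. This gives $x_1,\dots,x_5$ with
$$g_n=[x_1,\mu_n]\,[\nu_n,x_2]\,[x_3,\mu_n]\,[\nu_n,x_4]\,[x_5,\mu_n]\qquad\text{for all }n.$$
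Merge the two adjacent letters at each of the four junctions. Then $g_n$ is a product of $16$ elements of $Z_n\cup X$, where
$$Z_n=\{\mu_n^{\pm1},\ \nu_n^{-1},\ \mu_n^{-1}\nu_n\}$$
does not depend on the sequence $(g_n)$, and $X$ is a finite set that does not depend on $n$.

Suppose a chain has $W_m^{16}\ne U(M)$ for all $m$. Choose $m_n\ge n$ with $Z_n\subseteq W_{m_n}$, and then choose $g_n\notin W_{m_n}^{16}$. The resulting finite set $X$ lies in $W_{m_n}$ for large $n$, a contradiction. ∎

**Proof of Theorem B(3).** Now $M$ has a nonzero finite direct summand $N$. It suffices to show that $k(U(N))=\infty$.

If $N$ has a minimal projection, it has a matrix algebra as a direct summand. The determinant then maps $U(N)$ onto $\mathbb T$, which maps onto $\mathbb Q$ as an abstract group. Since $\mathbb Q$ is the union of a chain of proper subgroups, $k(U(N))=\infty$.

Otherwise $N$ is diffuse. Fix a faithful normal tracial state. The associated norm $\|\cdot\|_2$ gives a separable bi-invariant metric on $U(N)$. Also, $N$ contains a Haar unitary $u$, whose distinct powers are at distance $\sqrt2$ from one another.

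Let $(z_i)$ be dense in $U(N)$. Given $k$, let $W_n$ be the union of the balls of radius $1/(2k)$ about $z_1,\dots,z_n$. This is a chain. By bi-invariance, $W_n^k$ is covered by finitely many balls of radius $1/2$. Each of these contains at most one power of $u$, so $W_n^k\ne U(N)$ for every $n$. ∎
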